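\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[scale=.8]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hrec}{\mathfrak{h}_{\mathrm{rec}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{Example}{Example}[section]
\newtheorem*{Def}{Definition}

\title{\bf On the recurrence and transience of quasi-free quantum Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

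\begin{document}
\maketitle

\begin{abstract}
We determine the recurrent and transient subspaces of quasi-free quantum Markov semigroups on finitely many bosonic modes. No invariant state is assumed. The result covers all Gaussian semigroups, all semigroups with integrable large jumps, and all irreducible semigroups, whatever their jumps. Either the semigroup is transient, or its recurrent subspace is the joint vacuum space of an explicit, possibly empty, family of modes. A spectral condition on the drift and an integral test decide between the two cases. For square-integrable noise, the test reduces to linear algebra.
\end{abstract}

\noindent{\bf Key words.} Quantum Markov semigroups, Gaussian and quasi-free semigroups, transience and recurrence, potentials, processes of Ornstein--Uhlenbeck type.

\section{Introduction and main results.}

Quasi-free quantum Markov semigroups describe open bosonic systems whose evolution sends each Weyl operator to a multiple of a Weyl operator. They go back to Evans and Lewis \cite{EL} and to Demoen, Vanheuverzwijn and Verbeure \cite{DVV}, and are the non-commutative analogues of L\'evy-driven Ornstein--Uhlenbeck processes. They include the Gaussian semigroups of quantum optics, as well as models of particles subject to random kicks. Background can be found in Holevo \cite[Chapter 5]{Holevo} and in Barchielli and Werner \cite{BW}.

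\medskip
Let $\h=L^2(\R^d)$ and let $R=(q_1,\dots,q_d,p_1,\dots,p_d)$ be the position and momentum operators, so that $[R_j,R_k]=i\sigma_{jk}$ with $\sigma$ the standard symplectic matrix. The dot product is extended bilinearly to $\C^{2d}$. For $\zeta\in\C^{2d}$, write $R(\zeta)$ for the closure of $\zeta\cdot R$ on the Schwartz space. The Weyl operators are $W(\xi)=e^{iR(\xi)}$, $\xi\in\R^{2d}$.

By \cite[Theorem 1]{BW}, a quasi-free semigroup $\T=(\T_t,t\ge0)$ of normal, unital, completely positive maps on $B(\h)$ is specified by a real $2d\times2d$ matrix $Z$ and a L\'evy--Khintchine exponent
\begin{equation}\label{psi}
\psi(\xi)=-ib\cdot\xi+\frac12\xi\cdot A\xi+\int_{\R^{2d}}\big(1-e^{i\xi\cdot y}+i\xi\cdot y\,1_{\{|y|\le1\}}\big)\nu(\mathrm{d}y),
\end{equation}
through the formula
\begin{equation}\label{weyl}
\T_t(W(\xi))=\exp\Big(-\int_0^t\psi(S_s\xi)\dd s\Big)W(S_t\xi),\qquad S_t:=e^{tZ}.
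\end{equation}
The only constraint linking $Z$ to the triplet $(b,A,\nu)$ is
\begin{equation}\label{Gamma}
\Gamma:=A-\frac i2(Z\tp\sigma+\sigma Z)\ge0 .
\end{equation}
The semigroup is \textit{Gaussian} when $\nu=0$. Its action on states is denoted by $\T_t^*$.

Set $M_t=S_t\tp$, let $L$ be a L\'evy process with $\E e^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$, and let
\begin{equation}\label{OU}
Y_t:=\int_0^tM_{t-s}\dd L_s
\end{equation}
be the Ornstein--Uhlenbeck process driven by $L$. The scalar factor in (\ref{weyl}) is then $\E e^{i\xi\cdot Y_t}$.

The \textit{potential} of a bounded operator $a\ge0$ is the quadratic form
\[
U(a)[u]:=\int_0^\infty\langle u,\T_t(a)u\rangle\dd t\in[0,\infty],\qquad u\in\h .
\]
Let $\cP$ be the cone of those $a\geq 0$ whose potential is bounded. The notions below are due to Fagnola and Rebolledo \cite{FR} and Umanit\`a \cite{Um}; see also \cite{CG}.

\begin{Def}
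The \textit{recurrent subspace} of $\T$ is
\[
\hrec:=\{u\in\h:\ U(a)[u]=0\text{ for all }a\in\cP\},
\]
and its orthogonal complement is the \textit{transient subspace}. The semigroup is \textit{transient} if $\hrec=\{0\}$ and \textit{recurrent} if $\hrec=\h$. It is \textit{null recurrent} if it is recurrent and has no normal invariant state.
\end{Def}

For the classical process (\ref{OU}), recurrence has a long history. The case $Z=0$ is the theorem of Chung and Fuchs \cite{CF}. Linear equations driven by Brownian motion were studied by Dym \cite{Dym} and Erickson \cite{Er}. For a contracting drift, Sato and Yamazato \cite{SY} found null recurrent examples, and integral tests were obtained by Shiga \cite{Shiga} in dimension one and by Watanabe \cite{Wa} in general.

Much less is known in the quantum setting. An irreducible semigroup is either recurrent or transient \cite{FR}, but this does not say which. Girotti and Poletti \cite{GP} characterized the Gaussian semigroups having a normal invariant state, and determined $\hrec$ for those semigroups. They proposed extending their analysis to quasi-free semigroups. More recently, Fagnola and Girotti \cite{FG} characterized the irreducible Gaussian semigroups, and Fagnola and Li \cite{FL} computed their spectra. We know of no general recurrence criterion in the absence of an invariant state, even for $\nu=0$. One cannot simply read such a criterion off the classical process, since Wigner functions need not be positive and $\hrec$ may be a proper non-zero subspace.

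\medskip
We first treat the case where $(S_t,t\ge0)$ is bounded. This means that no eigenvalue of $Z$ has a positive real part and that the purely imaginary ones, including $0$, are semisimple. The probability of finding the system in the vacuum at time $t$, when it starts there, is
\begin{equation}\label{r}
r(t)=\frac1{(2\pi)^d}\int_{\R^{2d}}\exp\Big(-\frac{|\xi|^2+|S_t\xi|^2}4-\int_0^t\psi(S_s\xi)\dd s\Big)\dd\xi .
\end{equation}
The modes that are damped without being heated or kicked are described by
\[
\cN:=\big\{\zeta\in\C^{2d}:\ \lim_{t\to\infty}S_t\zeta=0,\quad\Gamma S_t\zeta=0\ \text{ and }\ y\cdot S_t\zeta=0\ \text{ for all }t\ge0,\ y\in\supp\nu\big\}.
\]
Complex invariant subspaces of this kind also govern irreducibility in \cite{FG}. Put
\[
\beta(\zeta):=\int_0^\infty b\cdot S_t\zeta\dd t,\qquad
\cK:=\{u\in\h:\ R(\zeta)u=\beta(\zeta)u\ \text{ for all }\zeta\in\cN\}.
\]

\begin{thm}\label{bounded}
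Suppose that $\sup_{t\ge0}\|S_t\|<\infty$. The L\'evy measure $\nu$ is arbitrary.
\begin{enumerate}
\item[(a)] If $\int_0^\infty r(t)\dd t<\infty$, then $\T$ is transient.
\item[(b)] If $\int_0^\infty r(t)\dd t=\infty$, then $\hrec=\cK$. After an affine symplectic change of coordinates, $\cK$ is the tensor product of the vacuum of $n=\dim\cN$ modes with $L^2(\R^{d-n})$. In particular $\hrec\ne\{0\}$, and $\T$ is recurrent if and only if $\cN=\{0\}$.
\end{enumerate}
\end{thm}

This test fails when $(S_t)$ is unbounded: a free particle on the line is transient, although $r(t)=(1+t^2/4)^{-1/2}$. Call $\pi\in\R^{2d}$ \textit{conserved} if $Z\pi=0$ and $\pi\cdot L\equiv0$. Every bounded function of $R(\pi)$ is then fixed by $\T$. Consider the condition
\begin{equation}\label{H}\tag{H}
\int_{\{|y|>1\}}|\chi\cdot y|\,\nu(\mathrm{d}y)<\infty\quad\text{for every $\chi\in\R^{2d}$ such that $Z\chi$ is non-zero and conserved.}
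\end{equation}
It holds when $\int_{\{|y|>1\}}|y|\,\nu(\mathrm{d}y)<\infty$, and so for all Gaussian semigroups. It is void when $\ker Z^2=\ker Z$. It is also void when $\T$ is irreducible, because $\T$ then fixes no non-trivial projection.

\begin{thm}\label{unbounded}
If $\sup_{t\ge0}\|S_t\|=\infty$ and {\rm(\ref{H})} holds, then $\T$ is transient.
\end{thm}

These two theorems determine $\hrec$ for every quasi-free semigroup satisfying (\ref{H}). We do not classify the remaining ones, in which a conserved momentum drives a position that receives non-integrable kicks. Example \ref{cauchy} shows that they can be recurrent, so (\ref{H}) cannot be dropped from Theorem \ref{unbounded}.

When $(S_t)$ is bounded, write $\R^{2d}=F_s\oplus F_c$ for the $Z$-invariant splitting that corresponds to the eigenvalues with negative and with zero real part. If moreover $L_1$ is square-integrable, with covariance matrix $\tilde A$, the number of undamped directions reached by the noise is
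\[
k:=\dim F_c-\dim F_0,\qquad F_0:=\{\xi\in F_c:\ \tilde AS_t\xi=0\text{ for all }t\ge0\}.
\]

\begin{thm}\label{square}
Suppose that $\int|y|^2\nu(\mathrm{d}y)<\infty$, which includes the Gaussian case. Then $\hrec\neq\{0\}$ if and only if
\[
\sup_{t\ge0}\|S_t\|<\infty,\qquad \E L_1\perp\ker Z\qquad\text{and}\qquad k\le2 .
\]
In that case $\hrec=\cK$, and there is no normal invariant state if $k\in\{1,2\}$.
\end{thm}

Section \ref{prelim} collects the facts we need on potentials and Gaussian states. In Section \ref{proof1} we construct a family of Gaussian states on which $\T$ acts as a classical process, and we deduce Theorem \ref{bounded}. Theorem \ref{unbounded} is proved in Section \ref{proof2} by dispersive estimates. Section \ref{explicit} contains the proof of Theorem \ref{square} and examples of null recurrent semigroups. The letters $c$ and $C$ denote positive constants that do not depend on $t$.

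\section{Potentials and Gaussian states.}\label{prelim}

The first lemma holds for any quantum Markov semigroup. It rests on the transformation $U\mapsto U(1+U)^{-1}$ of Fagnola and Rebolledo \cite{FR}, and we include the short proof.

\begin{lem}\label{pot}
\begin{enumerate}
\item[i)] $\hrec=\bigcap_{a\in\cP}\ker a$.
\item[ii)] Let $a\ge0$. If the vectors $w$ with $U(a)[w]<\infty$ span a dense subspace, then $\hrec\subset\ker a$.
\item[iii)] If $a\ge0$ and $u\in\hrec$, then $U(a)[u]\in\{0,\infty\}$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuity in $t$, we have $U(a)[u]=0$ if and only if $\T_t(a)u=0$ for all $t\ge0$. Since $\T_t(\cP)\subset\cP$, this gives i).

Now let $a\ge0$, $y_\tau=\int_0^\tau\T_t(a)\dd t$ and $f(x)=x/(1+x)$. The function $f$ is operator monotone, so $f(y_\tau)$ increases to an operator $y\le1$ as $\tau\to\infty$. It is also operator concave, so Jensen's inequality for unital positive maps \cite{Choi} gives
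\[
\T_s(f(y_\tau))\le f(\T_s(y_\tau))\le f(y_{\tau+s}).
\]
Hence $\T_s(y)\le y$. Moreover $\int_0^\tau\T_t(y-\T_s(y))\dd t\le\int_0^s\T_t(y)\dd t\le s$, so that $y-\T_s(y)\in\cP$. By i),
\begin{equation}\label{harm}
\langle u,yu\rangle=\langle u,\T_s(y)u\rangle\qquad\text{for all }u\in\hrec,\ s\ge0 .
\end{equation}
From $f(y_\tau)\le y_\tau$ we get $\langle w,\T_s(y)w\rangle\le\int_s^\infty\langle w,\T_t(a)w\rangle\dd t$. Thus $\T_s(y)w\to0$ whenever $U(a)[w]<\infty$. Under the assumption of ii) this extends to all $w$, because $\|\T_s(y)\|\le1$.

Let $u\in\hrec$, and suppose either that the assumption of ii) holds or that $U(a)[u]<\infty$. Then (\ref{harm}) gives $yu=0$. Hence $y_\tau u=0$ for all $\tau$, so $U(a)[u]=0$ and $au=0$. This proves ii) and iii).
\end{proof}

We recall some standard facts from \cite[Chapter 5]{Holevo}. A state $\rho$ is determined by its characteristic function $\hat\rho(\xi)=\Tr(\rho W(\xi))$, which is continuous, and
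\begin{equation}\label{parseval}
\Tr(\rho\rho')=(2\pi)^{-d}\int_{\R^{2d}}\hat\rho(\xi)\overline{\hat\rho'(\xi)}\dd\xi .
\end{equation}
If $x\in\R^{2d}$ and $V$ is a real symmetric matrix with $V+\frac i2\sigma\ge0$, the Gaussian state $\gamma_{x,V}$ has characteristic function $\exp(i\xi\cdot x-\frac12\xi\cdot V\xi)$. We have $\gamma_{x,V}=D(x)\gamma_{0,V}D(x)^*$, where $D(x):=W(\sigma x)$. For $\zeta\in\C^{2d}$, $\beta\in\C$ and $B=R(\zeta)-\beta$,
\begin{equation}\label{moment}
\Tr(\gamma_{x,V}B^*B)=\bar\zeta\cdot(V+\tfrac i2\sigma)\zeta+|\zeta\cdot x-\beta|^2 .
\end{equation}
The vectors $D(x)u$, $x\in\R^{2d}$, span a dense subspace whenever $u\ne0$. Finally, every affine symplectic change of the coordinates $R$ is implemented by a unitary operator.

\begin{lem}\label{support}
The support of $\gamma_{x,V}$ is
\[
\{u\in\h:\ R(\zeta)u=(\zeta\cdot x)u\ \text{ for all }\zeta\in\ker(V+\tfrac i2\sigma)\}.
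\]
It has an orthonormal basis of vectors $u$ for which $z\mapsto D(z)u$ is real analytic on $\R^{2d}$.
\end{lem}

\begin{proof}
By Williamson's normal form, we may assume that $x=0$ and that $\gamma_{0,V}$ is a tensor product of one-mode thermal states with covariances $v_jI$, $v_j\ge\frac12$. The $j$-th factor is faithful if $v_j>\frac12$. If $v_j=\frac12$, it is the vacuum, whose support is $\ker(q_j+ip_j)$. The coefficient vectors of these operators $q_j+ip_j$ span $\ker(V+\frac i2\sigma)$. For the basis, take products of Hermite functions.
\end{proof}

Let $\Pi_x=\gamma_{x,I/2}$ be the projection on the coherent vector centred at $x$, and set $r_{x,z}(t)=\Tr(\Pi_x\T_t(\Pi_z))$. By (\ref{weyl}) and (\ref{parseval}), we have $r_{0,0}=r$ and
\begin{equation}\label{overlap}
r_{x,z}(t)=(\det B_t)^{-1/2}\,\E\exp\big(-\tfrac12w_t\cdot B_t^{-1}w_t\big),
\end{equation}
where $B_t:=\frac12(I+S_t\tp S_t)$ and $w_t:=M_tx+Y_t-z$.

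\begin{lem}\label{coherent}
If $r_{x,z}$ is integrable on $\R_+$ for all $x$ and $z$, then $\T$ is transient.
\end{lem}

\begin{proof}
The coherent vectors span a dense subspace. By Lemma \ref{pot} ii), $\hrec\subset\bigcap_z\ker\Pi_z=\{0\}$.
\end{proof}

\section{Proof of Theorem \ref{bounded}.}\label{proof1}

Throughout this section $(S_t)$ is bounded. Let $P_s$ and $P_c$ be the projections associated with $F_s\oplus F_c$. The spaces $E_s=F_c^\perp$ and $E_c=F_s^\perp$ give the corresponding splitting for $M_t$, and we write $y=y^s+y^c$ accordingly. The \textit{Green measure} of $Y$ is $G(\cdot)=\int_0^\infty\P(Y_t\in\cdot)\dd t$.

The next lemma is purely classical and does not use (\ref{Gamma}). The second half of its proof is the covering argument of \cite{CF}, carried out in a rotating frame.

\begin{lem}\label{green}
Let $Y$ be given by (\ref{OU}) for some L\'evy process $L$. If $G$ is finite on bounded sets, then $G(\{|y|\le\rho\})$ grows at most polynomially in $\rho$.
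\end{lem}

\begin{proof}
Use a Euclidean norm for which $E_s$ and $E_c$ are orthogonal, $M_t$ is an isometry on $E_c$, and $\|M_t|_{E_s}\|\le e^{-\theta t}$ for some $\theta>0$. Put $g(\rho,\rho')=G(\{|y^s|\le\rho,\ |y^c|\le\rho'\})$ and choose $\kappa$ with $\P(|Y_1|\le\kappa)\ge\frac12$. Since $Y_{t+1}-M_1Y_t$ is a copy of $Y_1$ independent of $Y_t$,
\[
g(\rho,\rho')\le2g(e^{-\theta}\rho+\kappa,\rho'+\kappa).
\]
For $\rho\ge1$, we iterate $n=\lceil\theta^{-1}\log\rho\rceil$ times and obtain
\begin{equation}\label{iter}
g(\rho,\rho)\le2^ng(\rho_0,\rho+n\kappa),\qquad\rho_0:=1+\kappa/(1-e^{-\theta}).
\end{equation}

Next, cover the ball of radius $\rho'\ge1$ in $E_c$ by at most $C\rho'^{\,2d}$ closed unit balls. For one such ball $B$, let $\tau$ be the first time $t$ at which
\begin{equation}\label{visit}
|Y^s_t|\le\rho_0\qquad\text{and}\qquad M_{-t}Y_t^c\in B .
\end{equation}
On $\{\tau<\infty\}$, condition (\ref{visit}) holds at time $\tau$ by right-continuity, and $\tilde Y_t=Y_{\tau+t}-M_tY_\tau$ is a copy of $Y$. If (\ref{visit}) also holds at time $\tau+t$, then $|\tilde Y^s_t|\le2\rho_0$ and $|\tilde Y_t^c|\le2$. The expected time during which (\ref{visit}) holds is therefore at most $g(2\rho_0,2)$. Summing over the balls gives $g(\rho_0,\rho')\le C\rho'^{\,2d}g(2\rho_0,2)$, and we conclude with (\ref{iter}).
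\end{proof}

We now look for a covariance $V$ such that $\T^*_t$ turns $\gamma_{x,V}$ into a mixture of its own translates. For irreducible Gaussian semigroups with stable drift, an intertwining by displaced Gaussian states appears in \cite[Appendix B.4]{FL}. Here there may be no invariant state to start from, and we also need to know the kernel of $V+\frac i2\sigma$ exactly.

Let $A'=P_c\tp AP_c$, and let $Y'$ be the process (\ref{OU}) driven by the L\'evy process with triplet $(b,A',\nu)$. With a superscript $\C$ denoting complexification, set
\[
\cN_0:=\{\zeta\in F_s^{\C}:\ \Gamma S_t\zeta=0\text{ for all }t\ge0\}.
\]

\begin{lem}\label{key}
There is a real symmetric matrix $V$ such that
\[
Z\tp V+VZ=A'-A,\qquad V+\tfrac i2\sigma\ge0,\qquad\ker(V+\tfrac i2\sigma)=\cN_0 .
\]
For this matrix, and for all $x\in\R^{2d}$ and $t\ge0$,
\begin{equation}\label{inter}
\T_t^*(\gamma_{x,V})=\E\big[\gamma_{M_tx+Y'_t,\,V}\big].
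\end{equation}
\end{lem}

\begin{proof}
Choose a scalar product on $F_c$ that is invariant under $(S_t)$, and pull it back by $P_c$. This gives a matrix $\Lambda\ge0$ with kernel $F_s$ and $Z\tp\Lambda+\Lambda Z=0$. For $\kappa>0$, define
\[
V=\int_0^\infty S_t\tp(A-A')S_t\dd t+\kappa\Lambda .
\]
The integrand decays exponentially, because $A-A'=P_s\tp A+P_c\tp AP_s$. Hence $Z\tp V+VZ=A'-A$.

By (\ref{Gamma}), the Hermitian matrix $N=V+\frac i2\sigma$ satisfies $Z\tp N+NZ=A'-\Gamma$. If $\zeta\in F_s^\C$, then $A'S_t\zeta=0$ and $S_t\tp NS_t\zeta\to0$. Integrating the derivative of $S_t\tp NS_t\zeta$ gives
\[
N\zeta=\int_0^\infty S_t\tp\Gamma S_t\zeta\dd t,\qquad\zeta\in F_s^\C .
\]
So $N\zeta=0$ for $\zeta\in\cN_0$, and the form $N$ is positive definite on any complement $F'$ of $\cN_0$ in $F_s^\C$. On $F'\oplus F_c^\C$, the term $\kappa\Lambda$ affects only the diagonal block of $F_c^\C$, where $\Lambda$ is positive definite. Taking a Schur complement, we see that $N$ is positive definite on $F'\oplus F_c^\C$ when $\kappa$ is large. For such $\kappa$, we have $N\ge0$ and $\ker N=\cN_0$.

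The equation for $V$ also gives $S_t\tp VS_t+\int_0^tS_s\tp AS_s\dd s=V+\int_0^tS_s\tp A'S_s\dd s$. Therefore
\begin{equation}\label{law}
e^{-\frac12S_t\xi\cdot VS_t\xi}\,\E e^{i\xi\cdot Y_t}=e^{-\frac12\xi\cdot V\xi}\,\E e^{i\xi\cdot Y'_t}.
\end{equation}
After multiplication by $e^{i\xi\cdot M_tx}$, these are the characteristic functions of the two sides of (\ref{inter}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
The matrices $B_t$, $B_t^{-1}$ and $M_t$ are bounded. By (\ref{overlap}), for fixed $x$ and $z$,
\[
r(t)\ge c\,\E e^{-|Y_t|^2}\qquad\text{and}\qquad r_{x,z}(t)\le C\,\E e^{-c|Y_t|^2}.
\]
If $r$ is integrable, the first inequality shows that $G$ is finite on bounded sets. If $G$ is finite on bounded sets, Lemma \ref{green} and the second inequality show that every $r_{x,z}$ is integrable. Lemma \ref{coherent} then gives (a). We have also shown that
\begin{equation}\label{equiv}
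\int_0^\infty r(t)\dd t<\infty\iff G\text{ is finite on bounded sets.}
\end{equation}

Assume from now on that $\int_0^\infty r(t)\dd t=\infty$. Fix $V$ as in Lemma \ref{key}, and set $\varphi_a(x)=\Tr(\gamma_{x,V}a)$ for $a\in\cP$. These functions are continuous and non-negative. By Lemma \ref{pot} i),
\[
\cX:=\{x:\ \supp\gamma_{x,V}\subset\hrec\}=\bigcap_{a\in\cP}\{\varphi_a=0\}.
\]
This closed set has two further properties.
\begin{itemize}
\item[(P1)] If $x\in\cX$, then $M_tx+\supp Y_t'\subset\cX$, where $\supp Y'_t$ is the support of the law of $Y'_t$. Indeed $\T_t(a)\in\cP$, so (\ref{inter}) gives $\E\varphi_a(M_tx+Y'_t)=\varphi_{\T_t(a)}(x)=0$.
\item[(P2)] If $\cX$ contains a non-empty relatively open subset of an affine subspace, it contains the whole subspace. Indeed $\cX$ is the common zero set of the real analytic functions $x\mapsto\langle w,D(x)u\rangle$, where $w\perp\hrec$ and $u$ runs over the basis of $\supp\gamma_{0,V}$ given by Lemma \ref{support}.
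\end{itemize}

\noindent\textit{Step 1. The Green measure $G'$ of $Y'$ is infinite on some ball.} By (\ref{law}), $Y_t+\eta_t$ has the same law as $Y'_t+\eta$, where $\eta_t$ and $\eta$ are centred Gaussian vectors, independent of the processes, with covariances $S_t\tp VS_t$ and $V$. These covariances are bounded, and $G$ is infinite on some ball by (\ref{equiv}). So, for $\rho$ large,
\[
\infty=\int_0^\infty\P(|Y_t+\eta_t|\le\rho)\dd t\le\E\big[G'(\{|y|\le\rho+|\eta|\})\big].
\]
By Lemma \ref{green}, the right-hand side would be finite if $G'$ were finite on bounded sets.

\medskip
\noindent\textit{Step 2. The set $\cX$ contains a translate of $E_c$.} The closure $\mathbb G$ of $\{M_t|_{E_c}:t\in\R\}$ is a compact group. By Step 1, the measure
\[
\mu(\cdot)=\int_0^\infty\P\big((Y'_t,M_t|_{E_c})\in\cdot\big)\dd t
\]
is infinite on a compact subset of $\R^{2d}\times\mathbb G$. Hence there is a point $(x_*,g_*)$ all of whose neighbourhoods have infinite mass. For $z\in E_c$ and $a\in\cP$, we apply (\ref{inter}) with $x=g_*^{-1}z$ and get
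\[
\int\varphi_a(y+gg_*^{-1}z)\,\mu(\mathrm{d}y,\mathrm{d}g)=\int_0^\infty\Tr\big(\gamma_{x,V}\T_t(a)\big)\dd t<\infty .
\]
The integrand on the left is continuous and non-negative, so it vanishes at $(x_*,g_*)$. Thus $x_*+E_c\subset\cX$.

\medskip
\noindent\textit{Step 3. The set $\cX$ contains $x_\infty+E$, where}
\[
E:=E_c+\operatorname{span}\{M_sy:\ s\ge0,\ y\in\supp\nu\},\qquad x_\infty:=\int_0^\infty M_tb^s\dd t .
\]
The space $E$ is invariant under $Z\tp$. It contains $\supp\nu$, and it contains the range of $A'$, which lies in $E_c$. Consequently
\begin{equation}\label{modE}
Y'_t\in\int_0^tM_sb\dd s+E\quad\text{almost surely.}
\end{equation}

Fix $t>0$. The law $\lambda_t$ of $Y'_t$ is infinitely divisible, with L\'evy measure $\nu_t=\int_0^t\nu\circ M_s^{-1}\dd s$. If $B$ is a ball at positive distance from $0$, then $\lambda_t$ has a compound Poisson factor with jump measure $\nu_t|_B$, and so $\lambda_t*\nu_t|_B\ll\lambda_t$. It follows that $\supp\lambda_t+\supp\nu_t\subset\supp\lambda_t$. Fix $w\in\supp\lambda_t$. By Step 2 and (P1), $\cX$ contains all the points
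\begin{equation}\label{points}
M_tx_*+w+z+\sum_{j=1}^lM_{s_j}y_j,\qquad z\in E_c,\quad s_j\in(0,t),\quad y_j\in\supp\nu,\quad l\ge0 .
\end{equation}

By analyticity in $s$, the vectors $M_sy$ with $s\in(0,t)$ and $y\in\supp\nu$ span $E/E_c$. The map $Z\tp$ is invertible on $\R^{2d}/E_c$, so it maps $E/E_c$ onto itself. We can therefore choose pairs $(s_j,y_j)$ such that the vectors $Z\tp M_{s_j}y_j$ span $E/E_c$. At such a point, the map $(z,s_1,\dots,s_l)\mapsto z+\sum_jM_{s_j}y_j$ is a submersion into $E$. Hence the points (\ref{points}) cover a relatively open subset of $M_tx_*+w+E$. By (P2) and (\ref{modE}),
\[
M_tx_*+\int_0^tM_sb\dd s+E\subset\cX .
\]
Since $E_c\subset E$, we may replace $x_*$ and $b$ here by their components in $E_s$. Letting $t\to\infty$ gives $x_\infty+E\subset\cX$, because $\cX$ is closed.

\medskip
\noindent\textit{Step 4. $\cK\subset\hrec$.} Let $P_E$ be the orthogonal projection on $E$. The state $\gamma_{x_\infty,V+P_E}$ is a Gaussian mixture of the states $\gamma_{x,V}$, $x\in x_\infty+E$. By Step 3, its support lies in $\hrec$. By Lemma \ref{key},
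\[
\ker(V+P_E+\tfrac i2\sigma)=\{\zeta\in\cN_0:\ \zeta\cdot y=0\text{ for all }y\in E\}=\cN ,
\]
and $\zeta\cdot x_\infty=\beta(\zeta)$ for $\zeta\in\cN$. Lemma \ref{support} shows that this support is exactly $\cK$. The proof of that lemma gives the tensor product description of $\cK$.

\medskip
\noindent\textit{Step 5. $\hrec\subset\cK$.} Let $\zeta\in\cN$, $B=R(\zeta)-\beta(\zeta)$ and $a=B^*B(1+B^*B)^{-1}$. Combining (\ref{inter}), (\ref{moment}) and (\ref{modE}), we find
\[
\Tr\big(\gamma_{x,V}\T_t(a)\big)\le\E\big|\zeta\cdot(M_tx+Y'_t)-\beta(\zeta)\big|^2=\Big|x\cdot S_t\zeta-\int_t^\infty b\cdot S_s\zeta\dd s\Big|^2,
\]
which decays exponentially. If $u$ is an eigenvector of $\gamma_{0,V}$ with a positive eigenvalue, we deduce that $U(a)[D(x)u]<\infty$ for every $x$. These vectors span a dense subspace, so Lemma \ref{pot} ii) gives $\hrec\subset\ker a=\ker B$.
\end{proof}

\begin{rem}
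If $Z=0$, then $\cN=\{0\}$ and $Y=L$. By (\ref{equiv}), the semigroup is recurrent when the L\'evy process $L$ is recurrent, and transient otherwise.
\end{rem}

\section{Proof of Theorem \ref{unbounded}.}\label{proof2}

Since $B_t\ge\frac12I$, formula (\ref{overlap}) gives
\begin{equation}\label{det}
r_{x,z}(t)\le(\det B_t)^{-1/2}\le C/\|S_t\| .
\end{equation}
If $Z$ has an eigenvalue with positive real part, this decays exponentially and Lemma \ref{coherent} applies.

Suppose next that $Zv=i\omega v$ and $Zw=i\omega w+v$, with $v\ne0$ and $\omega\in\R\setminus\{0\}$. For $\alpha\in\C$, we have $S_t\operatorname{Re}(\alpha w)=\operatorname{Re}(\alpha e^{i\omega t}(w+tv))$. As $v$ and $\bar v$ are linearly independent, the norm of this vector is at least $ct|\alpha|$ for large $t$. So $S_t$ has two singular values larger than $ct$. Then $(\det B_t)^{-1/2}\le Ct^{-2}$, and Lemma \ref{coherent} applies again.

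If neither situation occurs, the eigenvalue $0$ is not semisimple. There are then real vectors $\chi$ and $\pi$ with
\[
Z\chi=\pi\ne0,\qquad Z\pi=0,\qquad\text{so that}\qquad S_t\chi=\chi+t\pi .
\]

\noindent\textit{\textbf{The vector $\pi$ is not conserved.}} We have $\pi\cdot B_t\pi=|\pi|^2$ and $\pi\cdot w_t=\pi\cdot(x-z)+\pi\cdot L_t$. The Cauchy--Schwarz inequality gives $w_t\cdot B_t^{-1}w_t\ge(\pi\cdot w_t)^2/|\pi|^2$. By (\ref{overlap}) and (\ref{det}), for $t\ge1$,
\[
r_{x,z}(t)\le\frac Ct\,\E\exp\Big(-\frac{(\pi\cdot(x-z)+\pi\cdot L_t)^2}{2|\pi|^2}\Big).
\]
If $\pi\cdot L$ is a non-zero deterministic drift, this decays faster than any power of $t$. Otherwise $\pi\cdot L$ is not deterministic, and the Kolmogorov--Rogozin inequality \cite{Es} gives $\sup_y\P(\pi\cdot L_t\in[y,y+1])\le Ct^{-1/2}$. Then $r_{x,z}(t)\le Ct^{-3/2}$. In both cases $\T$ is transient, by Lemma \ref{coherent}.

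\medskip
\noindent\textit{\textbf{The vector $\pi$ is conserved.}} Coherent vectors no longer suffice here. By (\ref{H}), the real L\'evy process $\ell=\chi\cdot L$ has a finite mean $m=\E\ell_1$. Since $\pi\cdot L\equiv0$, we have $\chi\cdot Y_t=\ell_t$, and (\ref{weyl}) reads
\[
\T_t(W(s\chi))=\E[e^{is\ell_t}]\,W(s(\chi+t\pi)).
\]
Let $a_\rho=1_{[-\rho,\rho]}(R(\chi))$, and let $\mu_t$ be the spectral measure of $R(\chi+t\pi)$ in a vector $u$. By uniqueness of Fourier transforms,
\begin{equation}\label{conv}
\langle u,\T_t(a_\rho)u\rangle=\E\,\mu_t\big([-\rho-\ell_t,\rho-\ell_t]\big).
\end{equation}

Put $\kappa=\chi\cdot\sigma\pi$. After a symplectic change of coordinates, $R(\pi)$ is multiplication by $x_1$ on $L^2(\R^d)$, while $R(\chi)$ is $i\kappa\partial_1$ if $\kappa\ne0$ and multiplication by $x_2$ if $\kappa=0$. Let $\varepsilon>0$ and let $u\in C_c^\infty(\R^d)$ be supported in $\{|x_1+m|\ge3\varepsilon\}$. We claim that, for large $t$, the measure $\mu_t$ has a density $h_t$ with
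\begin{equation}\label{disp}
h_t(y)\le Ct^{-1}\ \text{ for all }y,\qquad h_t(y)\le Ct^{-2}\ \text{ if }|y+mt|\le2\varepsilon t .
\end{equation}
If $\kappa=0$, then $\mu_t$ is the image of $|u(x)|^2\mathrm{d}x$ under $x\mapsto x_2+tx_1$. The first bound follows by a change of variables, and $h_t$ vanishes in the second range. If $\kappa\ne0$, then
\[
R(\chi+t\pi)=e^{itx_1^2/(2\kappa)}\,(i\kappa\partial_1)\,e^{-itx_1^2/(2\kappa)},
\]
and therefore
\[
h_t(y)=c\int_{\R^{d-1}}\Big|\int_\R e^{i(yx_1-tx_1^2/2)/\kappa}\,u(x_1,x')\dd x_1\Big|^2\dd x' .
\]
The phase has second derivative $-t/\kappa$, so the inner integral is $O(t^{-1/2})$, uniformly in $y$ and $x'$, by van der Corput's lemma. If $|y+mt|\le2\varepsilon t$, its first derivative has modulus at least $\varepsilon t/|\kappa|$ on the support of $u$. One integration by parts then gives $O(t^{-1})$. This proves (\ref{disp}).

By (\ref{conv}) and (\ref{disp}), for large $t$,
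\begin{equation}\label{spitzer}
\langle u,\T_t(a_\rho)u\rangle\le Ct^{-1}\,\P(|\ell_t-mt|>\varepsilon t)+Ct^{-2}.
\end{equation}
A real L\'evy process $X$ that drifts to $+\infty$ satisfies $\int_1^\infty t^{-1}\P(X_t<0)\dd t<\infty$; see \cite[Theorem 48.1]{Sato}. Applied to $X_t=\varepsilon t\pm(\ell_t-mt)$, this shows that the right-hand side of (\ref{spitzer}) is integrable at infinity. So $U(a_\rho)[u]<\infty$ for all $u$ in the dense space $C_c^\infty(\{x_1\ne-m\})$. By Lemma \ref{pot} ii), $\hrec\subset\bigcap_\rho\ker a_\rho=\{0\}$.\qed

\begin{Example}\label{cauchy}
Take $d=1$, $S_t(\xi_1,\xi_2)=(\xi_1,\xi_2+t\xi_1)$ and $\psi(\xi)=|\xi_1|$. This is a free particle whose position is displaced by a Cauchy process $\ell$:
\[
\T_t(a)=\E\big[e^{itp^2/2+i\ell_tp}\,a\,e^{-itp^2/2-i\ell_tp}\big].
\]
Here $(S_t)$ is unbounded, and yet $\T$ is recurrent. Indeed, let $w\ne0$, let $g$ be its momentum density, and let $a=|w\rangle\langle w|$. For $\lambda>0$,
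\[
\int_0^\infty e^{-\lambda t}\langle w,\T_t(a)w\rangle\dd t=\iint\operatorname{Re}\frac{g(v)g(v')}{\lambda+|v-v'|+i(v^2-v'^2)/2}\dd v\dd v' .
\]
The integrand is non-negative. Choose a bounded set $B$ of positive measure on which $g\ge c$. Letting $\lambda\to0$, Fatou's lemma gives
\[
U(a)[w]\ge c\iint_{B\times B}\frac{\mathrm{d}v\dd v'}{|v-v'|}=c\int_\R\frac{|B\cap(B+s)|}{|s|}\dd s=\infty .
\]
Every non-zero positive operator dominates some such $a$. Hence $\cP=\{0\}$ and $\hrec=\h$.
\end{Example}

\section{Explicit criteria and null recurrence.}\label{explicit}

\subsection{Proof of Theorem \ref{square}.}

Condition (\ref{H}) holds, so by Theorem \ref{unbounded} we may assume that $(S_t)$ is bounded. In view of Theorem \ref{bounded} and (\ref{equiv}), we must decide when $G$ is finite on bounded sets.

Let $m=\E L_1$. If $m\cdot\xi\ne0$ for some $\xi\in\ker Z$, then $\xi\cdot Y=\xi\cdot L$ is a L\'evy process with non-zero mean. It is transient, so $G$ is finite on bounded sets. Assume now that $m\perp\ker Z$. Then $m=Z\tp x_0$ for some $x_0$, and $\E Y_t=(M_t-I)x_0$ is bounded.

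By Taylor's formula,
\[
\big|\psi(\xi)+im\cdot\xi-\tfrac12\xi\cdot\tilde A\xi\big|\le\int(\xi\cdot y)^2\,(1\wedge|\xi||y|)\,\nu(\mathrm{d}y).
\]
The matrices $\int yy\tp(1\wedge\varepsilon|y|)\,\nu(\mathrm{d}y)$ vanish on $\ker\tilde A$ and tend to $0$ with $\varepsilon$. For small $\varepsilon$ they are thus bounded by $\delta\tilde A$, where $\delta:=4^{-d-2}$. Set $Q_t(\xi)=\int_0^tS_s\xi\cdot\tilde AS_s\xi\dd s$. Since $S_t$ and $\E Y_t$ are bounded, there is $\varepsilon>0$ such that, for all $t$ and all $|\xi|\le\varepsilon$,
\[
\E e^{i\xi\cdot Y_t}=\exp\big(i\alpha-(\tfrac12+\theta)Q_t(\xi)\big)\qquad\text{for some }\alpha\in[-\delta,\delta]\text{ and }\theta\in\C,\ |\theta|\le\delta .
\]
In particular,
\begin{equation}\label{cf}
\big|\E e^{i\xi\cdot Y_t}\big|\le e^{-Q_t(\xi)/8},\qquad\big|\E e^{i\xi\cdot Y_t}-e^{-Q_t(\xi)/2}\big|\le8\delta\,e^{-Q_t(\xi)/8}.
\end{equation}

The seminorm $Q_t^{1/2}$ is bounded by $C|\xi|$ on $F_s$. On $F_c$, the form $Q_1$ has null space $F_0$, and $(S_t)$ is a bounded group that preserves $F_0$. Hence $Q_t(\xi)\asymp t\operatorname{dist}(\xi,F_0)^2$ for $\xi\in F_c$ and $t\ge1$. It follows that, for $t\geq 1$,
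\[
I_t:=\int_{|\xi|\le\varepsilon/2}e^{-Q_t(\xi)/2}\dd\xi=4^{-d}\int_{|\xi|\le\varepsilon}e^{-Q_t(\xi)/8}\dd\xi\asymp t^{-k/2}.
\]

\noindent\textit{\textbf{The case $k\geq 3$.}} Esseen's concentration inequality \cite{Es} and (\ref{cf}) give
\[
\P(|Y_t|\le\rho)\le C_\rho\int_{|\xi|\le\varepsilon}\big|\E e^{i\xi\cdot Y_t}\big|\dd\xi\le C_\rho4^dI_t .
\]
This is integrable, so $G$ is finite on bounded sets.

\medskip
\noindent\textit{\textbf{The case $k\leq 2$.}} Let $f$ be a smooth function with values in $[0,1]$, equal to $1$ on $\{|\xi|\le\varepsilon/2\}$ and supported in $\{|\xi|\le\varepsilon\}$. Put $\hat f(y)=\int f(\xi)e^{i\xi\cdot y}\dd\xi$. By (\ref{cf}),
\[
\E|\hat f(Y_t)|\ge I_t-8\delta4^dI_t=\tfrac12I_t ,
\]
so $\int|\hat f|\dd G=\infty$. As $\hat f$ decays faster than any power, Lemma \ref{green} shows that $G$ is infinite on some ball.

\medskip
Finally, let $k\ge1$. By (\ref{weyl}), an invariant state $\rho$ would satisfy
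\begin{equation}\label{noinv}
|\hat\rho(\xi)|\le\big|\E e^{i\xi\cdot Y_t}\big|\qquad\text{for all }t\text{ and }\xi .
\end{equation}
By (\ref{cf}), $\hat\rho$ would then vanish at all small $\xi\in F_c\setminus F_0$. This contradicts the continuity of $\hat\rho$ at $0$.\qed

\begin{rem}
Suppose that $\nu=0$ and that the conditions of Theorem \ref{square} hold with $k=0$. Then $A'=0$. If $Z\tp x+b=0$, formula (\ref{inter}) shows that $\gamma_{x,V}$ is invariant, and its support is $\cK$. This is the case treated in \cite{GP}. A Gaussian semigroup is therefore of exactly one of three types: it is transient; it has an invariant state with support $\hrec=\cK$; or it has $\hrec=\cK\neq\{0\}$ and no normal invariant state.
\end{rem}

\begin{Example}
Take $b=0$ and $\nu=0$.
\begin{itemize}
\item Consider a particle in $\R^d$ with friction $\lambda>0$, that is $Z\tp(q,p)=(p,-\lambda p)$. Then $\Gamma=A+\frac{i\lambda}2\sigma$, so (\ref{Gamma}) forces $A>0$ and $k=d$. The form $\sigma$ vanishes on $F_s$, which consists of the momentum directions, so $\cN=\{0\}$. The semigroup is null recurrent for $d\le2$ and transient for $d\ge3$.
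\item Consider two undamped oscillators with frequencies $\omega_1,\omega_2>0$ and the single Lindblad operator $q_1+q_2$. The matrix $A$ has rank one and describes a common white noise force. If $\omega_1=\omega_2$, then $k=2$ and the semigroup is null recurrent. Otherwise $k=4$ and it is transient.
\end{itemize}
\end{Example}

\subsection{Construction of damped null recurrent semigroups.}

By Theorem \ref{square}, a stable drift cannot lead to transience when the noise is square-integrable. Very heavy tails change this, as in the classical examples of \cite{SY} and \cite{Shiga}.

Take $d=1$, $Z=-I$, $A=I$ and $b=0$. Without jumps, this is a mode damped at zero temperature. We have $\Gamma=I+i\sigma$ and $\cN=\C(1,i)$, and $\hrec$ is spanned by the vacuum.

Now add kicks $(y,0)$ with $y\ge e$, whose L\'evy measure has the tail $\nu(\{y>\rho\})=\alpha/\log\rho$ for $\rho\ge e$, where $\alpha>0$. Then $\cN=\{0\}$. We can write $Y_t$ as the sum of a shot noise $(J_t,0)$, with $J_t\ge0$, and an independent centred Gaussian vector with covariance $\frac12(1-e^{-2t})I$. Formula (\ref{r}) gives $r(t)=\E e^{-J_t^2/2}$. By Lemma \ref{green} applied to $(J,0)$, the function $r$ is integrable if and only if $\E e^{-J_t}$ is. With $\mathbf e$ a standard exponential variable,
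\[
-\log\E e^{-J_t}=\int_0^t\!\int\big(1-e^{-ye^{-s}}\big)\nu(\mathrm{d}y)\dd s=\int_0^t\E\Big[\frac\alpha{1\vee(s+\log\mathbf e)}\Big]\dd s=\alpha\log t+O(1).
\]
By Theorem \ref{bounded}, the semigroup is transient for $\alpha>1$ and recurrent for $\alpha\le1$.

Since $\int\log y\,\nu(\mathrm{d}y)=\infty$, we have, for $\xi_1\ne0$,
\[
\int_0^\infty\operatorname{Re}\psi(S_s\xi)\dd s\ge\int\nu(\mathrm{d}y)\int_0^{|\xi_1|y}\frac{1-\cos v}v\dd v=\infty .
\]
So (\ref{noinv}) rules out a normal invariant state, and the semigroup is null recurrent for $0<\alpha\le1$.

\begin{thebibliography}{99}
\bibitem{BW} A. Barchielli and R. F. Werner. Hybrid quantum-classical systems: quasi-free Markovian dynamics. \textit{Int. J. Quantum Inf.} 22 (2024). arXiv:2307.02611.
\bibitem{CG} R. Carbone and F. Girotti. Absorption in invariant domains for semigroups of quantum channels. \textit{Ann. Henri Poincar\'e} 22 (2021), 2497--2530.
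\bibitem{Choi} M.-D. Choi. A Schwarz inequality for positive linear maps on $C^*$-algebras. \textit{Illinois J. Math.} 18 (1974), 565--574.
\bibitem{CF} K. L. Chung and W. H. J. Fuchs. On the distribution of values of sums of random variables. \textit{Mem. Amer. Math. Soc.} 6 (1951).
\bibitem{DVV} B. Demoen, P. Vanheuverzwijn and A. Verbeure. Completely positive quasi-free maps of the CCR-algebra. \textit{Rep. Math. Phys.} 15 (1979), 27--39.
\bibitem{Dym} H. Dym. Stationary measures for the flow of a linear differential equation driven by white noise. \textit{Trans. Amer. Math. Soc.} 123 (1966), 130--164.
\bibitem{Er} R. V. Erickson. Constant coefficient linear differential equations driven by white noise. \textit{Ann. Math. Statist.} 42 (1971), 820--823.
\bibitem{Es} C. G. Esseen. On the concentration function of a sum of independent random variables. \textit{Z. Wahrsch. Verw. Gebiete} 9 (1968), 290--308.
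\bibitem{EL} D. E. Evans and J. T. Lewis. Some semigroups of completely positive maps on the CCR algebra. \textit{J. Funct. Anal.} 26 (1977), 369--377.
\bibitem{FG} F. Fagnola and F. Girotti. Irreducibility and regularisation properties of Gaussian quantum Markov semigroups. arXiv:2609.01547 (2026).
\bibitem{FL} F. Fagnola and Z. Li. Trace-class spectra of irreducible Gaussian quantum Markov semigroups. arXiv:2609.06957 (2026).
\bibitem{FR} F. Fagnola and R. Rebolledo. Transience and recurrence of quantum Markov semigroups. \textit{Probab. Theory Related Fields} 126 (2003), 289--306.
\bibitem{GP} F. Girotti and D. Poletti. Gaussian quantum Markov semigroups on finitely many modes admitting a normal invariant state. arXiv:2412.10020 (2024).
\bibitem{Holevo} A. S. Holevo. \textit{Probabilistic and Statistical Aspects of Quantum Theory}, 2nd edition. Edizioni della Normale, Pisa, 2011.
\bibitem{Sato} K. Sato. \textit{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
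\bibitem{SY} K. Sato and M. Yamazato. Operator-selfdecomposable distributions as limit distributions of processes of Ornstein--Uhlenbeck type. \textit{Stochastic Process. Appl.} 17 (1984), 73--100.
\bibitem{Shiga} T. Shiga. A recurrence criterion for Markov processes of Ornstein--Uhlenbeck type. \textit{Probab. Theory Related Fields} 85 (1990), 425--447.
\bibitem{Um} V. Umanit\`a. Classification and decomposition of quantum Markov semigroups. \textit{Probab. Theory Related Fields} 134 (2006), 603--623.
\bibitem{Wa} T. Watanabe. Sato's conjecture on recurrence conditions for multidimensional processes of Ornstein--Uhlenbeck type. \textit{J. Math. Soc. Japan} 50 (1998), 155--168.
\end{thebibliography}

\end{document}
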